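# On the symmetry of descent and codescent in Iwasawa theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vauclair attached to a normic system two distinguished triangles, one built from its defect of descent and one from its defect of codescent, and proved that they are dual over the Iwasawa algebra. We give a short proof of his theorem in its full generality. The first arrows of the two triangles are the two adjoints of one explicit pairing, and their duality is an identity between maps of complexes.

*AMS Classification:* 11R23, 11R34.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Pairing and adjunction. 4. Descent and codescent.

## 1. Introduction

Fix a prime $p$ and a Galois tower of number fields $(F_n)$ with group $\Gamma$, such that $\Lambda=\mathbb Z_p[[\Gamma]]$ is noetherian of finite global dimension. Units and class groups provide families $A=(A_n)$ of Galois modules linked by extension and norm maps. Such a family is called a normic system. It has two limits, $A_\infty=\varinjlim A_n$ and $X_\infty=\varprojlim A_n$. The failure of $A$ to be the cohomology of $A_\infty$, or the homology of $X_\infty$, is measured by two complexes $C(j_A)$ and $C(k_A)$, the defects of descent and codescent.

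Put $Y_\infty=R\mathrm{Hom}_{\mathbb Z_p}(A_\infty,\mathbb Z_p)$. Vauclair's main theorem [V, Th. 4.6] expresses each defect in terms of the other. It also provides arrows
$$\alpha_j:X_\infty\to R\mathrm{Hom}_\Lambda(Y_\infty,\Lambda),\qquad \alpha_k:Y_\infty\to R\mathrm{Hom}_\Lambda(X_\infty,\Lambda),$$
with functorial cones built from $C(j_A)$ and $C(k_A)$ respectively. The resulting triangles are $\Lambda$-dual when $X_\infty$ is of finite type.

**Question 1.1.** Why should these triangles be dual, when one comes from cohomology and the other from homology?

The proof in [V] rests on three ingredients. The first is a formalism of derived bifunctors and of their commutation with $R\varprojlim$ (Props. 2.4, 2.6, 2.9). The second is a comparison of discrete cohomology with $\mathrm{Ext}$ over $\Lambda$ (Prop. 2.7, Lemmas 3.1, 7.1). The third is a $3\times3$ diagram relating the two triangles, together with the vanishing of $R\varprojlim C(k_A)$, which is drawn from an argument on compact modules (Prop. 3.4).

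I know of no other proof. Trihan and Vauclair [TV, §2] extend the formalism but quote the theorem. Kataoka [Ka] has recently simplified the proof of the duality for class groups in $\mathbb Z_p^d$-extensions, one of its applications.

The proof below (Theorem 4.4) dispenses with all three ingredients. It uses two observations.

- The formula $\langle y,x\rangle=\big(\sum_g y_n(g^{-1}x_n)[g]\big)_n$ pairs $Y_\infty$ with $X_\infty$. One of its adjoints is $\alpha_k$. Replacing $A$ by its $\mathbb Z_p$-dual gives the other adjoint (Proposition 3.1).
- The descent map of $A$ is dual to the codescent map of the dual system (Proposition 4.3). By naturality, this need only be checked on the system $(\mathbb Z_p[G_n])$ of group rings.

Thus $\alpha_j$ is just $\alpha_k$ for the dual system, and so it is the transpose of $\alpha_k$. This answers the question.

Several ideas are borrowed. The formula for the pairing is classical (see for instance [PR]). For finite $A_n$ and $\Gamma=\mathbb Z_p^d$, it is the "Fourier map" of Lai, Longhi, Tan and Trihan [LLTT]. Proposition 4.3 is a version for complexes of [V, Prop. 4.5], which is proved differently there and is not invoked in the proof of the main theorem. The map $\theta$ of Section 3 realizes [V, Cor. 3.3(i)], which goes back to Jannsen [Ja, Th. 2.1]. The first isomorphism of Theorem 4.4(i) is obtained as in [V]. Resolving a ring by injective bimodules is a standard device [Ye]. No result of these papers is assumed.

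## 2. Preliminaries

This section fixes explicit complexes for the derived functors that occur in the theorem.

### 2.1. $\Lambda$-modules and normic systems

Throughout, $\Gamma$ is any profinite group such that $\Lambda$ is noetherian of finite global dimension. Its open normal subgroups $\Gamma_n$ are ordered by reverse inclusion, and $G_n=\Gamma/\Gamma_n$. Modules carry no topology. Every construction has a mirror version for right modules, which we denote in the same way.

**Definition 2.1.** A *normic system* is a family of $\mathbb Z_p[G_n]$-modules $A_n$ with equivariant maps $j_{n,m}:A_n\to A_m$ and $k_{m,n}:A_m\to A_n$ for $n\le m$. These must form an inductive and a projective system, and satisfy
$$j_{n,m}k_{m,n}=\sum_{h\in\Gamma_n/\Gamma_m}h,\qquad k_{m,n}j_{n,m}=(\Gamma_n:\Gamma_m).\tag{1}$$

The group rings form a normic system $\underline\Lambda=(\mathbb Z_p[G_n])$, in which $k$ is the projection and $j$ sends $[g]$ to the sum of its lifts. We call a system *induced* if it is a direct summand of $\underline\Lambda\otimes V=(V[G_n])$ for some $\mathbb Z_p$-module $V$.

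A complex of $\Lambda$-modules is *of finite type* if its cohomology is bounded and finitely generated. A complex of normic systems is of finite type if its cohomology is bounded and is finitely generated over $\mathbb Z_p$ at each level $n$. The latter complexes form a full subcategory $D^b_{tf}$ of the bounded derived category of normic systems.

### 2.2. Derived functors

Signs follow the Koszul rule, and $C(f)$ is the mapping cone of $f$.

An exact functor with values in complexes is extended to complexes by totalization. For the functors $(-)^*$, $T$, $K$ below and their composites, each total degree has finitely many terms. The extension therefore preserves quasi-isomorphisms. For the same reason, a morphism between two such functors is a quasi-isomorphism on a complex if it is one on each term. The extension also respects cones; for a contravariant functor $F$ this reads $C(Ff)\cong F(C(f))[1]$.

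Let $f$ and $g$ be maps of complexes depending naturally on $A$. We write $f\sim g$ if they are linked by finitely many natural, strictly commutative squares whose other two sides are quasi-isomorphisms. *Their mapping cone triangles are then functorially isomorphic in the derived category.*

**Duality over $\mathbb Z_p$.** Let $I=[\mathbb Q_p\to\mathbb Q_p/\mathbb Z_p]$, in degrees $0$ and $1$. Then
$$M^*=\mathrm{Hom}_{\mathbb Z_p}(M,I)$$
represents $R\mathrm{Hom}_{\mathbb Z_p}(M,\mathbb Z_p)$. On normic systems, this functor exchanges left with right and $j$ with $k$. There is an isomorphism compatible with both actions of $\Gamma$:
$$\underline\Lambda^*\cong\underline\Lambda\otimes I,\qquad f\mapsto\sum_{g\in G_n}f(g^{-1})[g].\tag{2}$$

**Duality over $\Lambda$.** The complex of bimodules $W=\varprojlim I[G_n]$ is a resolution of $\Lambda$. Indeed, the lifts of an element of $W^1$ to the $\mathbb Q_p[G_n]$ form a projective system of non-empty compact sets.

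Fix a quasi-isomorphism $W\to J$ to a bounded below complex of injective $\Lambda\otimes_{\mathbb Z_p}\Lambda^{op}$-modules. As $\Lambda$ is flat over $\mathbb Z_p$, the terms of $J$ are injective on each side. So, for left and right modules alike,
$$M^+=\mathrm{Hom}_\Lambda(M,J)$$
represents $R\mathrm{Hom}_\Lambda(M,\Lambda)$.

Evaluation defines biduality maps $b:A\to A^{**}$ and $\beta:M\to M^{++}$. They are quasi-isomorphisms when $A$ and $M$ are of finite type, since finite projective resolutions reduce this to the modules $\mathbb Z_p$ and $\Lambda$.

**Homology.** Fix a finite resolution $\varepsilon:P\to\mathbb Z_p$ by finitely generated projective right $\Lambda$-modules. For a complex $M$ of $\Lambda$-modules, put
$$(TM)_n=P\otimes_{\mathbb Z_p[[\Gamma_n]]}M,\qquad g(u\otimes x)=ug^{-1}\otimes gx.$$
This is a complex of normic systems, with $k$ the projection and $j$ the norm. It is denoted $\mathbb Z_p\underline\otimes^{L}M$ in [V].

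**Cohomology.** Let $M$ be a bounded below complex of $\mathbb Z_p$-modules with discrete $\Gamma$-action. Let $M\to\mathcal C^\bullet(M)$ be the standard resolution, where $\mathcal C^q(M)$ consists of the locally constant maps $\Gamma^{q+1}\to M$, with the diagonal action. Put
$$(KM)_n=\mathcal C^\bullet(M)^{\Gamma_n},$$
with $j$ the inclusion and $k$ the norm. This is denoted $R\underline\Gamma(M)$ in [V]. Its cohomology is bounded if that of $M$ is, because $\mathrm{cd}_p\Gamma$ is finite [Br] and $H^q(\Gamma_n,-)$ vanishes for $q>\mathrm{cd}_p\Gamma+1$ [Se, I.3].

**Lemma 2.2.** *(i) The map $T\Lambda\to\underline\Lambda$ induced by $\varepsilon$ is a surjective quasi-isomorphism.*

*(ii) The terms of $TM$ and $KM$ are induced. The functors $T$ and $K$ are exact, and $T$ commutes with products.*

*Proof.* The ring $\Lambda$ is free over $\mathbb Z_p[[\Gamma_n]]$ on coset representatives. This gives (i). For a module $M$, it also gives an isomorphism
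$$M[G_n]\cong\Lambda\otimes_{\mathbb Z_p[[\Gamma_n]]}M,\qquad x[g]\mapsto g^{-1}\otimes gx.$$
Likewise, if $M$ is discrete and $V$ is the module of locally constant maps $\Gamma^q\to M$, then
$$\mathcal C^q(M)^{\Gamma_n}\cong V[G_n],\qquad f\mapsto\sum_{g\in G_n}(g^{-1}f)(1,-)\,[g].$$
Both formulas respect $j$, $k$ and the action of $G_n$. So, functorially in $M$, each term of $TM$ is a summand of some $\underline\Lambda\otimes M^r$, and the $q$-th term of $KM$ is $\underline\Lambda\otimes V$. This proves (ii). $\square$

### 2.3. Limits

For every complex $B$ of normic systems,
$$\varprojlim B^*=(\varinjlim B)^*.\tag{3}$$
In particular, $\varprojlim B^*$ is an exact functor of $B$.

Call a bounded below complex *adapted* if its terms are $\varprojlim$-acyclic, so that its limit computes $R\varprojlim$. *A bounded below dual $B^*$ is always adapted.* To see this, recall that $R\varprojlim N_n$ is computed by the standard complex $\prod_{n_0\le\dots\le n_q}N_{n_0}$ [Je, §4]. Take $N_n=\mathrm{Hom}(L_n,E)$ with $(L_n)$ an inductive system and $E$ injective. The standard complex is then $\mathrm{Hom}(-,E)$ applied to the standard resolution $\bigoplus_{n_0\le\dots\le n_q}L_{n_0}$ of $\varinjlim L_n$, so it has no higher cohomology.

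The *descent* and *codescent* maps are
$$j_A:A\to K\varinjlim A,\qquad k_A:T\varprojlim A\to A.$$
The first is induced by $A_n\to(\varinjlim A)^{\Gamma_n}$, for $A$ bounded below. The second is $u\otimes x\mapsto\varepsilon(u)x_n$, for any complex $A$. By (1), both are morphisms of complexes of normic systems. Note that $\varinjlim j_A$ is the standard resolution of $\varinjlim A$, and hence a quasi-isomorphism.

## 3. Pairing and adjunction

Here we construct the pairing and recognize one of its adjoints as the dual of the codescent map.

Let $A$ be a bounded complex of normic systems. For $y\in\varprojlim A^*$ and $x\in\varprojlim A$, set
$$\langle y,x\rangle=\Big(\sum_{g\in G_n}y_n(g^{-1}x_n)\,[g]\Big)_n .$$
This lies in $W$, because for $n\le m$ relation (1) gives
$$\sum_{h\in\Gamma_n/\Gamma_m}y_m(hg^{-1}x_m)=y_m(j_{n,m}\,g^{-1}x_n)=y_n(g^{-1}x_n).$$
The pairing is compatible with differentials, and $\langle y\mu,\lambda x\rangle=\lambda\langle y,x\rangle\mu$ for $\lambda,\mu\in\Lambda$. Composing with $W\to J$, we obtain a natural map of complexes
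$$\alpha_A:\varprojlim A^*\to(\varprojlim A)^+,\qquad y\mapsto\langle y,-\rangle.$$

**Proposition 3.1.** *(i) For bounded complexes $M$ of $\Lambda$-modules, there is a natural quasi-isomorphism $\theta:\varprojlim(TM)^*\to M^+$ such that $\alpha_A=\theta\circ\varprojlim(k_A)^*$. In particular, $\varprojlim(k_A)^*\sim\alpha_A$.*

*(ii) As maps of complexes, $\alpha_{A^*}\circ\varprojlim b=(\alpha_A)^+\circ\beta$.*

*Proof.* (i) Let $Q=\varinjlim T\Lambda$. This is a bounded complex of bimodules, the right action coming from the factor $\Lambda$. By (3) and adjunction,
$$\varprojlim(TM)^*=(Q\otimes_\Lambda M)^*=\mathrm{Hom}_\Lambda(M,Q^*).$$
The left side is exact in $M$, so the terms of $Q^*$ are injective left modules.

Lemma 2.2(i) and (2) give an injective quasi-isomorphism $W\to Q^*$. On bimodule homomorphisms, the restriction $\mathrm{Hom}^\bullet(Q^*,J)\to\mathrm{Hom}^\bullet(W,J)$ is therefore a surjective quasi-isomorphism, hence surjective on cycles. So $W\to J$ extends to $Q^*\to J$. Fix such an extension. It is a quasi-isomorphism between bounded below complexes of injective left modules, and so it induces a natural quasi-isomorphism $\theta$.

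Now let $X=\varprojlim A$. The map $k_A$ factors as
$$T\Lambda\otimes_\Lambda X\to\underline\Lambda\otimes_\Lambda X\to A,$$
where the second arrow is $[g]\otimes x\mapsto gx_n$. By (2), $\varprojlim(k_A)^*$ therefore sends $y$ to $\langle y,-\rangle\in\mathrm{Hom}_\Lambda(X,W)\subset\mathrm{Hom}_\Lambda(X,Q^*)$. Applying $\theta$ gives $\alpha_A(y)$.

(ii) Since $(y_ng^{-1})(x_n)=y_n(g^{-1}x_n)$, both sides send $x$ to the map $y\mapsto(-1)^{|x||y|}\langle y,x\rangle$. $\square$

## 4. Descent and codescent

We now show that $(-)^*$ turns descent into codescent, and deduce the theorem.

### 4.1. The (co)descent triangles $j(A)$ and $k(A)$

**Definition 4.1.** For an adapted complex $A$, let $j(A)$ and $k(A)$ be the mapping cone triangles
$$A\xrightarrow{j_A}K\varinjlim A\to C(j_A)\to A[1],\qquad T\varprojlim A\xrightarrow{k_A}A\to C(k_A)\to T\varprojlim A[1].$$

Both constructions preserve quasi-isomorphisms of adapted complexes. A bounded complex of finite type has the functorial adapted replacement $b:A\to A^{**}$. Hence $j$ and $k$ define functors from $D^b_{tf}$ to distinguished triangles.

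These are the functors of [V, Prop. 4.2]. Another functorial acyclic resolution $\mathcal C'$ is used there, but it gives an equivalent $j_A$, since $\mathcal C'(M)$ and $\mathcal C^\bullet(M)$ both map to $\mathcal C^\bullet(\mathcal C'(M))$.

**Lemma 4.2.** *Let $B$ be a bounded below complex of induced systems. Then $j_B$ and $k_{B^*}$ are quasi-isomorphisms.*

*Proof.* By (3) and Lemma 2.2, the sources and targets are exact functors of $B$. We may therefore assume that $B=\underline\Lambda\otimes V$, placed in degree $0$.

Then $\varinjlim B$ is the module of locally constant maps $\Gamma\to V$. Its $\Gamma_n$-invariants are $B_n$, and it has no higher cohomology, by Shapiro's lemma. This settles $j_B$.

The source and target of $k_{B^*}:T\big((\varinjlim B)^*\big)\to B^*$ are exact in $V$ and turn sums into products. As $V$ has a two-term free resolution, we may assume $V=\mathbb Z_p$. By (2), the map is then $TW\to\underline\Lambda\otimes I$. The resolutions $\Lambda\to W$ and $\mathbb Z_p\to I$ identify it with the quasi-isomorphism $T\Lambda\to\underline\Lambda$. $\square$

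**Proposition 4.3.** *For every bounded complex $A$, we have $(j_A)^*\sim k_{A^*}$. In particular, $C(j_A)^*[1]\simeq C(k_{A^*})$.*

*Proof.* Let $R=K\varinjlim A$. The naturality of $k$, applied to $(j_A)^*:R^*\to A^*$, gives
$$(j_A)^*\circ k_{R^*}=k_{A^*}\circ T\big((\varinjlim j_A)^*\big).$$
Here $k_{R^*}$ is a quasi-isomorphism by Lemmas 2.2 and 4.2. So is $T((\varinjlim j_A)^*)$, because $\varinjlim j_A$ is one. Thus $(j_A)^*$ and $k_{A^*}$ are both equivalent to this composite. $\square$

### 4.2. The adjunction triangles $\alpha_j(A)$ and $\alpha_k(A)$

For $A\in D^b_{tf}$, put $X_\infty=R\varprojlim A$ and $Y_\infty=(\varinjlim A)^*$. The second is denoted $X_\infty^*$ in [V]. Recall that $(-)^*=R\mathrm{Hom}_{\mathbb Z_p}(-,\mathbb Z_p)$ and $(-)^+=R\mathrm{Hom}_\Lambda(-,\Lambda)$.

**Theorem 4.4** (Vauclair). *The following hold functorially in $A\in D^b_{tf}$.*

*(i) We have $C(j_A)\simeq C(j_{C(k_A)})$. If $Y_\infty$ is of finite type, then $C(j_A)^{**}\in D^b_{tf}$ and $C(k_A)\simeq C(k_{C(j_A)^{**}})[-1]$.*

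*(ii) The triangle $j(A)$ yields a distinguished triangle*
$$\alpha_j(A)=\big(X_\infty\xrightarrow{\alpha_j}Y_\infty^+\to\Delta_j(A)\to X_\infty[1]\big),\qquad\Delta_j(A)=R\varprojlim C(j_A)^{**}.$$

*(iii) The triangle $k(A)$ yields a distinguished triangle*
$$\alpha_k(A)=\big(Y_\infty\xrightarrow{\alpha_k}X_\infty^+\to\Delta_k(A)\to Y_\infty[1]\big),\qquad\Delta_k(A)=\big(\varinjlim C(k_A)\big)^*[1].$$

*(iv) If $X_\infty$ is of finite type, there is an isomorphism of triangles $\alpha_j(A)\simeq\alpha_k(A)^+$:*
$$\begin{array}{ccccccc}
X_\infty&\xrightarrow{\ \alpha_j\ }&Y_\infty^+&\to&\Delta_j(A)&\to&X_\infty[1]\\
\downarrow{\scriptstyle\beta}&&\|&&\downarrow&&\downarrow\\
X_\infty^{++}&\xrightarrow{\ \alpha_k^+\ }&Y_\infty^+&\to&\Delta_k(A)^+[1]&\to&X_\infty^{++}[1].
\end{array}$$
*In particular, $R\varprojlim C(j_A)^{**}\simeq\big((\varinjlim C(k_A))^*\big)^+$.*

*Proof.* After the functorial replacement $A\to A^{**}$, we may assume that $A$ is bounded and adapted. Then $X_\infty=\varprojlim A$ and $Y_\infty=\varprojlim A^*$, and both $b$ and $\varprojlim b$ are quasi-isomorphisms. Every map below is natural in the complex $A$, and every construction preserves quasi-isomorphisms. This gives functoriality on $D^b_{tf}$. Set
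$$\alpha_k=\alpha_A,\qquad\alpha_j=\alpha_{A^*}\circ\varprojlim b.$$

(i) Apply the exact functor $B\mapsto C(j_B)$ to the triangle $k(A)$. It sends the first vertex $TX_\infty$ to an acyclic complex, by Lemmas 2.2 and 4.2. Hence $C(j_A)\simeq C(j_{C(k_A)})$.

Next let $R=K\varinjlim A$. Proposition 4.3 gives $R^*\simeq TY_\infty$, so $C(k_{R^{**}})\simeq C(k_{(TY_\infty)^*})$, which is acyclic by the same lemmas. Applying the exact functor $B\mapsto C(k_{B^{**}})$ to the triangle $j(A)$ therefore gives
$$C(k_{C(j_A)^{**}})[-1]\simeq C(k_{A^{**}})\simeq C(k_A).$$
If $Y_\infty$ is of finite type, it is perfect, so $TY_\infty$ is of finite type by Lemma 2.2(i). Then $C(j_A)^*\simeq C(k_{A^*})[-1]$ is of finite type, and so is its dual.

(ii) Apply $\varprojlim(-)^{**}$ to $j(A)$. The result is the cone triangle of $\varprojlim(j_A)^{**}$, and its third vertex is $\Delta_j(A)$ because duals are adapted. By Proposition 4.3, and by Proposition 3.1(i) for $A^*$,
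$$\varprojlim(j_A)^{**}\sim\varprojlim(k_{A^*})^*\sim\alpha_{A^*}\sim\alpha_j.$$

(iii) Apply $\varprojlim(-)^*$ to $k(A)$. After rotation, the result is the cone triangle of $\varprojlim(k_A)^*$, and its third vertex is $\Delta_k(A)$ by (3). By Proposition 3.1(i), $\varprojlim(k_A)^*\sim\alpha_k$.

(iv) Proposition 3.1(ii) says that $\alpha_j=\alpha_k^+\circ\beta$ as maps of complexes. So $(\beta,\mathrm{id})$ induces a natural morphism from the cone triangle of $\alpha_j$ to that of $\alpha_k^+$. By (ii) and (iii), these triangles are $\alpha_j(A)$ and $\alpha_k(A)^+$. If $X_\infty$ is of finite type, then $\beta$ is a quasi-isomorphism, and so is the induced map of cones. $\square$

**Remark 4.5.** The morphism of triangles in (iv) exists for every $A\in D^b_{tf}$. It is an isomorphism exactly when $\beta:X_\infty\to X_\infty^{++}$ is one. The second isomorphism in (i) was proved without any hypothesis on $Y_\infty$, its right side being given by Definition 4.1.

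The two corollaries below are [V, Cors. 4.7 and 4.8].

**Corollary 4.6.** *For $A\in D^b_{tf}$, we have $C(j_A)=0$ if and only if $C(k_A)=0$.*

*Proof.* Use Theorem 4.4(i) and Remark 4.5. $\square$

**Corollary 4.7.** *Suppose that $\Gamma$ is a Poincaré group of dimension $d$ in the sense of [V], that is, $\varinjlim T(\mathbb Q_p/\mathbb Z_p)\simeq\mathbb Q_p/\mathbb Z_p[d]$. If $A\in D^b_{tf}$ and $X_\infty$ is of finite type, then*
$$R\varprojlim C(j_A)^{**}\simeq\big(\varinjlim C(k_A)\big)^{++}[-d].$$

*Proof.* Let $E=\varinjlim T\mathbb Z_p$, a complex with $\mathbb Z_p$-flat terms. For a bounded complex $M$ of discrete modules, $\varinjlim TM=E\otimes_{\mathbb Z_p}M$. This is clear if some $\Gamma_n$ acts trivially on $M$, and the general case follows by taking unions.

Since $(-)^*$ sends $\mathbb Q_p$-vector spaces to acyclic complexes, $N^*\simeq(\mathbb Q_p/\mathbb Z_p\otimes^LN)^*[1]$ for every bounded complex $N$. Using $\theta$ and the hypothesis $E\otimes\mathbb Q_p/\mathbb Z_p\simeq\mathbb Q_p/\mathbb Z_p[d]$, we obtain
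$$M^+\simeq(E\otimes M)^*\simeq\big(\mathbb Q_p/\mathbb Z_p[d]\otimes^LM\big)^*[1]\simeq M^*[-d].$$
Now take $M=\varinjlim C(k_A)$ and apply Theorem 4.4(iv). $\square$

## References

[Br] A. Brumer, *Pseudocompact algebras, profinite groups and class formations*, J. Algebra 4 (1966), 442–470.

[Ja] U. Jannsen, *Iwasawa modules up to isomorphism*, Adv. Stud. Pure Math. 17 (1989), 171–207.

[Je] C. U. Jensen, *Les foncteurs dérivés de $\varprojlim$ et leurs applications en théorie des modules*, Lecture Notes in Math. 254, Springer, 1972.

[Ka] T. Kataoka, *Construction of Galois modules describing ideal class groups and applications to Iwasawa theory*, arXiv:2610.29071.

[LLTT] K. F. Lai, I. Longhi, K.-S. Tan and F. Trihan, *Pontryagin duality for Iwasawa modules and abelian varieties*, Trans. Amer. Math. Soc. 370 (2018), 1925–1958.

[PR] B. Perrin-Riou, *Théorie d'Iwasawa des représentations $p$-adiques sur un corps local*, Invent. Math. 115 (1994).

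[Se] J.-P. Serre, *Cohomologie galoisienne*, Lecture Notes in Math. 5, Springer.

[TV] F. Trihan and D. Vauclair, *On the non commutative Iwasawa main conjecture for abelian varieties over function fields*, arXiv:1702.04620.

[V] D. Vauclair, *Sur la dualité et la descente d'Iwasawa*, Ann. Inst. Fourier 59 (2009), 691–767; arXiv:0810.2318, whose numbering is used here.

[Ye] A. Yekutieli, *Dualizing complexes over noncommutative graded algebras*, J. Algebra 153 (1992), 41–84.
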